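\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\dee{\mathrm{d}}
\newcommand\conv{\operatorname{conv}}
\newcommand\flags{\operatorname{Flags}}
\newcommand\vol{\operatorname{Vol}}
\newcommand\dotprod[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Funk volume growth of polytopes]
{A short proof of the volume growth formula\\ for polytopal Funk geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faifman, Vernicos, and Walsh found the first two terms in the growth of the
Holmes--Thompson volume of balls in the Funk geometry of a polytope.
We give a short and elementary proof of their formula.
When a flag simplex is parametrized by a cube, the volume density becomes
the volume of the convex hull of finitely many smoothly moving points.
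Only the coordinate axes of the cube matter, and along them this convex hull
is an explicit simplex.

The same coordinates show that the volume is a polynomial in the radius,
up to an exponentially small error.
\end{abstract}

\maketitle

\section{Introduction}

The interior of a convex polytope $P\subset\R^n$ carries a non-reversible
Finsler metric, the Funk metric.
Throughout, $P$ has dimension $n\geq 1$ and contains the origin in its interior.
The forward ball $B_P(R)$ of radius $R$ about the origin is a dilate of $P$,
and our subject is its Holmes--Thompson volume $\vol_P(B_P(R))$.

Faifman, Vernicos, and Walsh~\cite{FVW} showed that this quantity links
two classical invariants.
For small $R$ it is governed by the Mahler volume of $P$, and for large $R$
by the number of \emph{flags} of $P$, that is, of chains
$f_0\subset\dots\subset f_n=P$ of faces with $\dim f_i=i$.
They also found the next term at infinity.

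To state their result, let $r_i f$ be the flag that differs from $f$ in its
$i$-dimensional face and in no other, and let
$r:=r_{n-1}\circ\dots\circ r_0$ be the \emph{complete flip}.
For a facet $F$, let $q_F$ be the corresponding vertex of the polar
polytope $P^\circ$.
We write $\omega_n$ for the volume of the Euclidean unit ball.

\begin{theorem}[Faifman--Vernicos--Walsh]
\label{thm:main}
As $R\to\infty$,
\begin{equation*}
\omega_n\vol_P\big(B_P(R)\big)=c_0(P)R^n+c_1(P)R^{n-1}+o(R^{n-1}),
\end{equation*}
where
\begin{equation*}
c_0(P)=\frac{|\flags(P)|}{(n!)^2},
\qquad
c_1(P)=\frac{n}{(n!)^2}\sum_{f\in\flags(P)}
   \log\big(1-\dotprod{q_{(rf)_{n-1}}}{f_0}\big).
\end{equation*}
\end{theorem}

This is Theorem~1.5 in the arXiv version of~\cite{FVW}, and it contains
Theorem~1.2 there.
The leading term has a precursor in Hilbert geometry, due to Vernicos and
Walsh~\cite{VW}.
More recently, Winter~\cite{Winter} bounded the Mahler volume of a
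centrally symmetric polytope by its number of flags,
with an argument that does not involve Funk balls.

The only earlier proof of Theorem~\ref{thm:main} known to us is the
original one.
It subdivides both $P$ and $P^\circ$ into flag simplices, and so produces
one integral for every pair of flags.
Equal, adjacent, and more distant pairs are analysed separately, the first two
kinds by induction on the dimension.
Further arguments then correct the domain of integration, determine signs,
and remove the auxiliary points chosen in the two subdivisions.

We leave $P^\circ$ in one piece.
The polar of $P$ with respect to a point is, up to sign, the convex hull of
the logarithmic gradients of the affine functions defining the facets.
In suitable coordinates $t\in[0,1]^n$ on a flag simplex, each of these
functions is a monomial times a positive polynomial.
The density with respect to $\dee t/(t_1\cdots t_n)$ is therefore Lipschitz on
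the closed cube, and the two coefficients can be read off from its values
on the coordinate axes.
There it is the volume of a single simplex.

Two ingredients are taken from~\cite{FVW}: the subdivision of $P$ into flag
simplices, which is also used in~\cite{VW}, and the re-indexing of the final
sum by the partial flips $r_{i-1}\circ\dots\circ r_0$.
The substitution that turns a simplex into a cube, together with the
subtraction in Lemma~\ref{lem:integral}, is an elementary case of
\emph{sector decomposition}, a technique for Feynman integrals that goes back
to Hepp~\cite{Hepp}; see~\cite{Heinrich} for a survey.
Logarithmic coordinates were applied to polytopal Hilbert geometries by
Bernig~\cite{Bernig} and Vernicos~\cite{Vernicos}, and the logarithmic
singularities of the volume of the polar are familiar from the theory of
canonical forms~\cite{ABL}.
We use no result from these papers in our proofs.

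With a little more work, the method gives a more precise description of the
growth.

\begin{theorem}
\label{thm:polynomial}
There is a polynomial $Q_P$ of degree $n$ such that, as $R\to\infty$,
\begin{equation*}
\omega_n\vol_P\big(B_P(R)\big)=Q_P(R)+O(R^{n-1}e^{-R}).
\end{equation*}
\end{theorem}

\subsection{Plan of the paper}
Section~\ref{sec:preliminaries} fixes notation.
In section~\ref{sec:cube}, we compute the volume of the part of a ball lying in
one flag simplex, and in section~\ref{sec:sum} we add up these volumes to obtain
Theorem~\ref{thm:main}.
Section~\ref{sec:further} is a supplement containing the proof of
Theorem~\ref{thm:polynomial}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Funk geometry}

We write $|\cdot|$ for Lebesgue volume, and $P^x:=(P-x)^\circ$ for the polar
of $P$ with respect to an interior point $x$.
The ball is $B_P(R)=(1-e^{-R})P$, and its Holmes--Thompson volume is defined by
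\begin{equation}
\label{eq:definition}
\omega_n\vol_P\big(B_P(R)\big)=\int_{(1-e^{-R})P}|P^x|\,\dee x.
\end{equation}
For each facet $F$, put $\ell_F(x):=1-\dotprod{q_F}{x}$.
This function is non-negative on $P$, and its zero set in $P$ is $F$.
Since $P-x$ is cut out by the inequalities $\dotprod{q_F}{\cdot}\leq\ell_F(x)$,
we have
\begin{equation}
\label{eq:polar}
P^x=\conv\Big\{\frac{q_F}{\ell_F(x)}\Big\}_F
   =-\conv\big\{\nabla\log\ell_F(x)\big\}_F,
\end{equation}
where $F$ runs over the facets.

\subsection{Flags and flag simplices}

The facts about faces that we need are standard; see~\cite{Ziegler}.
For a flag $f$, set $f_{-1}:=\emptyset$.
If $0\leq i\leq n-1$, then exactly two $i$-dimensional faces lie between
$f_{i-1}$ and $f_{i+1}$, and the involution $r_i$ of $\flags(P)$ exchanges them.

Fix, once and for all, a point in the relative interior of every non-empty face,
taking the origin for $P$ itself.
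Given a flag $f$, we denote by $p_j$ the point chosen in $f_j$;
thus $p_0=f_0$ and $p_n=0$.
The \emph{flag simplices} $\Delta^f:=\conv\{p_0,\dots,p_n\}$ triangulate $P$.

The \emph{level} of a facet $F$ with respect to $f$ is the least
$k\in\{0,\dots,n\}$ such that $f_k\not\subset F$.
A non-negative affine function on a face that vanishes at a relative interior
point vanishes identically. So, if $F$ has level $k$, then
\begin{equation}
\label{eq:level}
\ell_F(p_j)=0\quad\text{for $j<k$},
\qquad
\ell_F(p_j)>0\quad\text{for $j\geq k$}.
\end{equation}
Every level $k\in\{0,\dots,n\}$ occurs, because $f_{k-1}$ is the intersection of
the facets containing it.
We may therefore define the positive numbers
\begin{equation*}
\rho_i(f):=\min\Big\{\frac{\ell_F(p_{i+1})}{\ell_F(p_i)}
    \Bigm| \text{$F$ has level $i$}\Big\},
\qquad 0\leq i\leq n-1.
\end{equation*}

\section{The volume in one flag simplex}
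\label{sec:cube}

Fix a flag $f$. We parametrize $\Delta^f$ by
\begin{equation*}
x(t):=p_0+\sum_{j=1}^n t_1\cdots t_j\,(p_j-p_{j-1}),
\qquad t\in[0,1]^n.
\end{equation*}
In terms of $y_j:=t_1\cdots t_j$, the barycentric coordinates of $x(t)$ are
$1-y_1$, $y_1-y_2$, \dots, $y_{n-1}-y_n$, $y_n$.
The last of these belongs to the origin, and $t\mapsto y$ is a diffeomorphism of
$(0,\infty)^n$. Hence $x$ maps
\begin{equation*}
C_R:=\big\{t\in(0,1]^n \mid t_1\cdots t_n\geq e^{-R}\big\}
\end{equation*}
diffeomorphically onto $(1-e^{-R})\Delta^f$.
We equip $(0,1]^n$ with the measure $\dee\mu:=\dee t/(t_1\cdots t_n)$,
and write $e_1,\dots,e_n$ for the standard basis of $\R^n$.

\subsection{The density on the cube}

For each facet $F$ and $t\in(0,1]^n$, let
\begin{equation*}
w_F(t):=\Big(t_j\frac{\partial}{\partial t_j}\log\ell_F\big(x(t)\big)\Big)_{j=1}^n,
\qquad\text{and put}\quad
h_f(t):=\big|\conv\{w_F(t)\}_F\big|.
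\end{equation*}
Let $J(t)$ be the matrix with columns $t_j\,\partial x/\partial t_j$.
Then $\dee x=|\det J|\,\dee\mu$, while~\eqref{eq:polar} and the chain rule give
$\conv\{w_F(t)\}_F=-J(t)^{\mathsf T}P^{x(t)}$. It follows that
\begin{equation}
\label{eq:change}
\int_{(1-e^{-R})\Delta^f}|P^x|\,\dee x=\int_{C_R}h_f\,\dee\mu.
\end{equation}

\begin{lemma}
\label{lem:density}
Each $w_F$ extends smoothly to $[0,1]^n$, and the resulting extension of $h_f$
is Lipschitz. For $0\leq i\leq n-1$ and $0\leq s\leq 1$,
\begin{equation}
\label{eq:axis}
h_f(se_{i+1})=\frac1{n!}\cdot\frac{1}{1-s+s\rho_i(f)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ have level $k$, and write $a_j:=\ell_F(p_j)$.
By~\eqref{eq:level}, we have $\ell_F(x(t))=t_1\cdots t_k\,u_F(t)$, where
\begin{equation*}
u_F(t):=a_k+\sum_{j=k+1}^n t_{k+1}\cdots t_j\,(a_j-a_{j-1}).
\end{equation*}
For every $t\in[0,1]^n$, this is a convex combination of the positive numbers
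$a_k,\dots,a_n$. So
\begin{equation}
\label{eq:w}
w_F=b_k+\Big(\frac{t_j}{u_F}\frac{\partial u_F}{\partial t_j}\Big)_{j=1}^n,
\qquad\text{with } b_k:=e_1+\dots+e_k,\quad b_0:=0,
\end{equation}
is smooth on the closed cube.
Thus the convex hull of the $w_F(t)$ is a Lipschitz function of $t$ for the
Hausdorff distance.
By Steiner's formula~\cite{Schneider}, volume is Lipschitz for this distance
on the compact convex subsets of a fixed ball. Hence $h_f$ is Lipschitz.

Now take $t=se_{i+1}$.
All components of the second term of~\eqref{eq:w} vanish, except possibly the
$(i+1)$-th.
If $k\neq i$, then $u_F$ is constant along this axis, and so $w_F=b_k$.
If $k=i$, then $u_F=a_i+s(a_{i+1}-a_i)$, and so
\begin{equation*}
w_F=b_i+\frac{s(a_{i+1}-a_i)}{a_i+s(a_{i+1}-a_i)}\,e_{i+1}
   =b_{i+1}+\frac{b_i-b_{i+1}}{1-s+s\,a_{i+1}/a_i}.
\end{equation*}
The facets of level $i$ therefore give points on the ray from $b_{i+1}$
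through $b_i$, and the farthest of these has $a_{i+1}/a_i=\rho_i(f)$.

Since all levels occur, $\conv\{w_F\}_F$ is obtained from the simplex
$\conv\{b_0,\dots,b_n\}$, of volume $1/n!$, by sliding the vertex $b_i$ along
the ray to this farthest point.
The facet opposite $b_i$ contains $b_{i+1}$ and does not move, and the height
above it is multiplied by $(1-s+s\rho_i(f))^{-1}$.
This proves~\eqref{eq:axis}.
\end{proof}

\subsection{Integrating a Lipschitz function}

The next lemma explains why the axes suffice.

\begin{lemma}
\label{lem:integral}
If $h\colon[0,1]^n\to\R$ is Lipschitz, then, as $R\to\infty$,
\begin{equation*}
\int_{C_R}h\,\dee\mu
 =h(0)\frac{R^n}{n!}
  +\frac{R^{n-1}}{(n-1)!}\sum_{j=1}^n\int_0^1\frac{h(se_j)-h(0)}{s}\,\dee s
  +o(R^{n-1}).
\end{equation*}
\end{lemma}

\begin{proof}
Put $g_j(s):=h(se_j)-h(0)$, and write
\begin{equation*}
h(t)=h(0)+\sum_{j=1}^n g_j(t_j)+E(t).
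\end{equation*}
In the coordinates $-\log t_j$, the measure $\mu$ is Lebesgue measure and $C_R$
is the standard simplex dilated by $R$.
So the constant term contributes $h(0)R^n/n!$.
Slicing this simplex, we find
\begin{equation*}
\int_{C_R}g_j(t_j)\,\dee\mu
  =\frac{R^{n-1}}{(n-1)!}
   \int_{e^{-R}}^1\Big(1+\frac{\log s}{R}\Big)^{n-1}\frac{g_j(s)}{s}\,\dee s.
\end{equation*}
As $g_j(s)/s$ is bounded, the last integral tends to
$\int_0^1 g_j(s)\,\dee s/s$ by dominated convergence.

If $n=1$, then $E=0$.
Otherwise, $E$ is Lipschitz and vanishes on every coordinate axis, so $|E(t)|$
is at most a constant times the second largest coordinate of $t$.
That coordinate is at most $\sum_{j<k}\sqrt{t_jt_k}$.
Since $C_R\subset[e^{-R},1]^n$, the integral of each $\sqrt{t_jt_k}$ over $C_R$
is at most $4R^{n-2}$. Hence $E$ contributes $O(R^{n-2})$.
\end{proof}

For $\rho>0$, we have
\begin{equation*}
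\int_0^1\Big(\frac1{1-s+s\rho}-1\Big)\frac{\dee s}{s}
  =\int_0^1\frac{1-\rho}{1-s+s\rho}\,\dee s=-\log\rho.
\end{equation*}
Combining~\eqref{eq:change} with the two lemmas, we obtain
\begin{equation}
\label{eq:one_flag}
\int_{(1-e^{-R})\Delta^f}|P^x|\,\dee x
  =\frac{R^n}{(n!)^2}
   -\frac{nR^{n-1}}{(n!)^2}\sum_{i=0}^{n-1}\log\rho_i(f)+o(R^{n-1}).
\end{equation}

\section{The sum over the flags}
\label{sec:sum}

It remains to identify a facet attaining the minimum in $\rho_i(f)$.

\begin{lemma}
\label{lem:minimum}
Let $f$ be a flag and $0\leq i\leq n-1$.
If a facet $G$ contains $(r_if)_i$ but not $f_i$, then
$\rho_i(f)=\ell_G(p_{i+1})/\ell_G(p_i)$.
\end{lemma}

\begin{proof}
Since $f_{i-1}\subset(r_if)_i$, the facet $G$ has level $i$.
Pick a point $z\in(r_if)_i\setminus f_i$.
Then $p_0,\dots,p_i,z$ is an affine basis of the affine hull of $f_{i+1}$.
Expand $p_{i+1}$ in this basis, and let $\alpha$ and $\beta$ be the coefficients
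of $p_i$ and $z$. For every facet $F$ of level at least $i$,
\begin{equation*}
\ell_F(p_{i+1})=\alpha\,\ell_F(p_i)+\beta\,\ell_F(z).
\end{equation*}
Taking $F$ of level $i+1$ shows that $\beta>0$.
So $\ell_F(p_{i+1})/\ell_F(p_i)\geq\alpha$ for all $F$ of level $i$,
with equality for $F=G$ because $z\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a flag $f$, write $g:=rf$ and $G:=g_{n-1}$.
Since $r_j$ changes only the face of dimension $j$, the partial flips of $f$ are
\begin{equation*}
f^{(i)}:=r_{i-1}\cdots r_0f=(g_0,\dots,g_{i-1},f_i,\dots,f_n),
\qquad 0\leq i\leq n-1,
\end{equation*}
and $(r_if^{(i)})_i=g_i$.
In particular, $f_i$ and $g_i$ are distinct facets of $f_{i+1}$.
Now $G$ contains $g_0,\dots,g_{n-1}$.
If it contained some $f_i$, it would therefore contain $f_{i+1}$,
and eventually $f_n=P$, which is absurd.

So Lemma~\ref{lem:minimum} applies to every $f^{(i)}$ with the same facet $G$.
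The faces of $f^{(i)}$ of dimensions $i$ and $i+1$ are those of $f$, and we get
a telescoping product:
\begin{equation*}
\prod_{i=0}^{n-1}\rho_i\big(f^{(i)}\big)
  =\prod_{i=0}^{n-1}\frac{\ell_G(p_{i+1})}{\ell_G(p_i)}
  =\frac{\ell_G(0)}{\ell_G(f_0)}
  =\frac1{1-\dotprod{q_G}{f_0}}.
\end{equation*}
For each $i$, the map $f\mapsto f^{(i)}$ permutes $\flags(P)$. Hence
\begin{equation*}
-\sum_f\sum_{i=0}^{n-1}\log\rho_i(f)
  =-\sum_f\sum_{i=0}^{n-1}\log\rho_i\big(f^{(i)}\big)
  =\sum_f\log\big(1-\dotprod{q_{(rf)_{n-1}}}{f_0}\big).
\end{equation*}
In view of~\eqref{eq:definition}, summing~\eqref{eq:one_flag} over all flags
now gives the theorem.
\end{proof}

\section{The lower-order terms}
\label{sec:further}

So far, it was enough to know that $h_f$ is Lipschitz.
In fact it is smooth, and so the subtraction in Lemma~\ref{lem:integral}
can be carried further.

\begin{lemma}
\label{lem:smooth}
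For every flag $f$, the function $h_f$ is smooth on $[0,1]^n$.
\end{lemma}

\begin{proof}
Triangulate the boundary of $P^\circ$ without new vertices, and cone from the
origin. Each full-dimensional simplex is given by a set $\sigma$ of $n$ facets
of $P$.
For $x$ in the interior of $P$, the projective map
$\xi\mapsto\xi/(1-\dotprod{\xi}{x})$ has positive denominator on $P^\circ$.
By~\eqref{eq:polar}, it carries our triangulation to one of $P^x$.
Applying the invertible matrix $-J(t)^{\mathsf T}$, we get
\begin{equation*}
h_f(t)=\frac1{n!}\sum_\sigma\big|\det\big(w_F(t)\big)_{F\in\sigma}\big|,
\qquad t\in(0,1]^n,
\end{equation*}
where none of the determinants vanishes.
Each of them therefore has constant sign.
By continuity, $h_f$ is a fixed linear combination of these smooth determinants
on the whole closed cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
By~\eqref{eq:change}, it suffices to expand $\int_{C_R}h_f\,\dee\mu$ for one
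flag $f$.
A smooth function $\phi$ on the cube can be written as
$\phi|_{t_j=0}+t_j\psi$ with $\psi$ smooth.
Doing this for $j=1,\dots,n$ in turn gives
\begin{equation*}
h_f(t)=\sum_{S\subset\{1,\dots,n\}}\phi_S(t_S)\prod_{j\in S}t_j,
\end{equation*}
where $\phi_S$ is a smooth function of the variables $t_S:=(t_j)_{j\in S}$ alone.
The empty set contributes $R^n/(n!)^2$ to the integral.

Suppose that $S$ has $k\geq1$ elements, and put $v:=-\sum_{j\in S}\log t_j$.
Integrating out the other variables, we see that $S$ contributes
\begin{equation*}
\int_{[0,1]^S\cap\{v\leq R\}}\phi_S(t_S)\,\frac{(R-v)^{n-k}}{(n-k)!}\,\dee t_S.
\end{equation*}
Under Lebesgue measure on $[0,1]^S$, the variable $v$ has density
$v^{k-1}e^{-v}/(k-1)!$.
So, if the condition $v\leq R$ is dropped, the integral converges and is a
polynomial in $R$ of degree at most $n-k$.
The error made in dropping it is at most a constant times
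\begin{equation*}
\int_R^\infty(v-R)^{n-k}v^{k-1}e^{-v}\,\dee v=O(R^{k-1}e^{-R}).
\end{equation*}
Summing over $S$ and $f$ completes the proof.
\end{proof}

The error term cannot be improved in general.
For $P=[-1,1]^n$, it is computed in~\cite{FVW} that
$\omega_n\vol_P(B_P(R))=(2^n/n!)\big(\log(2e^R-1)\big)^n$,
and this differs from $(2^n/n!)(R+\log 2)^n$ by a quantity of exact order
$R^{n-1}e^{-R}$.

\begin{thebibliography}{99}

\bibitem{ABL}
N.~Arkani-Hamed, Y.~Bai, and T.~Lam,
\textit{Positive geometries and canonical forms},
J. High Energy Phys. (2017), no.~11, 039, arXiv:1703.04541.

\bibitem{Bernig}
A.~Bernig,
\textit{Hilbert geometry of polytopes},
Arch. Math. (Basel) \textbf{92} (2009), 314--324, arXiv:0812.1080.

\bibitem{FVW}
D.~Faifman, C.~Vernicos, and C.~Walsh,
\textit{Volume growth of Funk geometry and the flags of polytopes},
Geom. Topol. \textbf{29} (2025), no.~7, 3773--3811, arXiv:2306.09268.

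\bibitem{Heinrich}
G.~Heinrich,
\textit{Sector decomposition},
Internat. J. Modern Phys. A \textbf{23} (2008), 1457--1486, arXiv:0803.4177.

\bibitem{Hepp}
K.~Hepp,
\textit{Proof of the Bogoliubov--Parasiuk theorem on renormalization},
Comm. Math. Phys. \textbf{2} (1966), 301--326.

\bibitem{Schneider}
R.~Schneider,
\textit{Convex bodies: the Brunn--Minkowski theory},
2nd ed., Cambridge University Press, 2014.

\bibitem{Vernicos}
C.~Vernicos,
\textit{Lipschitz characterisation of polytopal Hilbert geometries},
arXiv:0812.1032.

\bibitem{VW}
C.~Vernicos and C.~Walsh,
\textit{Flag-approximability of convex bodies and volume growth of Hilbert
geometries},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), no.~5, 1297--1314.

\bibitem{Winter}
M.~Winter,
\textit{A relation between Mahler volume and flag number for convex polytopes},
arXiv:2610.09990.

\bibitem{Ziegler}
G.~M.~Ziegler,
\textit{Lectures on polytopes},
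Graduate Texts in Mathematics, vol.~152, Springer, 1995.

\end{thebibliography}

\end{document}
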